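\documentclass{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cost}{\operatorname{cost}}

\title{Every Limit-Computable Stationary Regime of a Cellular Automaton
  Can Emerge from a Random Configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  The measures that a cellular automaton can approach from a random
  configuration are known to be the limit-computable ones. The
  automata built to prove this leave the limit configurations at rest.
  We determine which dynamics can take place in the limit, in dimension
  one. Given any cellular automaton $G$ and any limit-computable measure
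  $\nu$ invariant under $G$ and the shift, we add states to $G$ so that
  the uniform measure converges to $\nu$. This characterizes the
  asymptotic statistics of space-time diagrams, both for convergence and
  in Ces\`aro mean. It also characterizes the sets of limit measures on
  which the automaton acts periodically, and in particular all finite
  ones. The main step is a closing lemma: every cellular automaton has
  an extension whose periodic orbits approximate all the invariant
  measures of the original rule.
\end{abstract}

\section{Introduction}

A cellular automaton (CA) is usually observed by drawing its space-time
diagram from a random initial configuration. After a transient, the
diagram often settles into a regime with stable statistics. The basic
question about typical behavior is which regimes can appear in this way.

K\r{u}rka and Maass \cite{KM} formalized part of this question through
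$\mu$-limit sets. Boyer, Poupet and Theyssier \cite{BPT} showed that
these sets can have a non-recursive language, and that being reduced to
one configuration is neither recursively enumerable nor co-recursively
enumerable. A Rice theorem \cite{Del} and general realization theorems
\cite{BDS,BDPST} followed. The strongest results are due to Hellouin de
Menibus and Sablik \cite{HS}, and to Delacourt and Hellouin de Menibus
\cite{DH} in higher dimension. They prove that the possible limit
measures are exactly the limit-computable ones, and they characterize the
connected sets of limit measures. Beyond some examples, sets that are not
connected were left open; this is listed among the main remaining
questions in \cite{DH}.

These theorems prescribe one row of the diagram, and not the way in which
successive rows are related. The automata used to prove them write longer
and longer periodic words and then leave them in place. To prescribe the
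whole diagram, one must fix a rule $G$ together with an invariant measure
$\nu$, and ask for a CA which coincides with $G$ on the alphabet of $G$
and converges to $\nu$. The results above treat the case where $G$ is the
identity.

Their method does not extend to an arbitrary $G$. There may be no
periodic orbit of $G$ near $\nu$, and a periodic word which imitates
$\nu$ may be destroyed in a time comparable to its period. It must
therefore be repaired forever. A direct repair consumes new symbols at a
constant rate, and storing or carrying them occupies a fixed proportion
of the cells. But the additional states must have vanishing density,
since $\nu$ gives them no weight.

In this paper we show that, in dimension one, there is nevertheless no
new obstruction. \emph{For every CA $G$, a measure is the limit of the
  uniform measure under some extension of $G$ if and only if it is
  invariant under $G$ and limit-computable.} We obtain the corresponding
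characterization for Ces\`aro means, and an exact description of the sets
of limit measures on which the automaton acts periodically. The latter
settles the question of non-connected sets for finite sets. Another
consequence is that every CA has an extension whose limit measures are
precisely all the invariant measures of the original CA. Unlike
\cite{HS,DH}, we only consider the uniform initial measure.

The core of the paper is Theorem~\ref{thm:closing}, a counterpart for CA
of Ma\~n\'e's ergodic closing lemma \cite{Mane}, in which adding states
takes the place of perturbing the map. We cut space into strips and
recycle the information that leaves each strip to feed its neighbor. An
entropy estimate shows that very little outside information is then
needed. Converting a process into another one of the same entropy is an
idea of Ornstein theory \cite{Orn}. Our coupling lemma combines Marton's
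sequential coupling \cite{Mar} with small-bias sets \cite{NN} used as
extractors \cite{GW}. The second step, self-organization from a random
configuration, uses the isolated computing segments of \cite{BPT} and the
initial-time states and counters of \cite{BDPST,HS}.

\section{Definitions}
\label{sec:defi}

Let $A$ be a finite alphabet and let $\sigma$ be the shift on $A^\ZZ$. A
\emph{CA} is a map $G:A^\ZZ\to A^\ZZ$ given by a local rule with a finite
neighborhood. We write $\MM(A)$ for the set of shift-invariant
probability measures on $A^\ZZ$, and $\nu[v]$ for the probability of the
word $v$. This set is compact for the distance
\[d(\nu,\nu')=\sum_{n\ge1}2^{-n}\max_{|v|=n}\bigl|\nu[v]-\nu'[v]\bigr|.\]
If $A\subseteq Q$, we regard $\MM(A)$ as a subset of $\MM(Q)$. The image
of $\nu$ under $G$ is denoted by $G\nu$.

The letter $\mu$ always denotes the uniform Bernoulli measure on the
alphabet of the CA under consideration. For a CA $F$, the set $\VV(F)$ of
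\emph{limit measures} is the set of limit points of $(F^t\mu)_t$. The set
of limit points of the Ces\`aro means $\frac1t\sum_{s<t}F^s\mu$ is
denoted by $\VV'(F)$. A word is \emph{persistent} if it has positive
probability for some element of $\VV(F)$.

\begin{definition}[Extension]
  A CA $F$ on $Q$ is an \emph{extension} of a CA $G$ on $A$ if
  $A\subseteq Q$ and $F(x)=G(x)$ for all $x\in A^\ZZ$.
\end{definition}

\begin{definition}[Periodic measure]
  Let $p\ge1$. A measure is \emph{$p$-periodic} for $F$ if it is
  invariant under $\sigma$ and $F^p$, has finite support, and has
  rational weights.
\end{definition}

Such a measure is carried by configurations which are periodic both in
space and in time. For given $F$ and $p$, the $p$-periodic measures can
be effectively enumerated. They are closed under rational convex
combinations.

A sequence $(\lambda_s)$ in $\MM(A)$ is \emph{computable} if
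$\lambda_s[v]$ can be computed to any precision from $s$ and $v$. A
measure is \emph{limit-computable} if it is the limit of a computable
sequence.

\begin{definition}[Traceable set]
  A set $\KK\subseteq\MM(A)$ is \emph{traceable} if it is the set of
  limit points of a computable sequence $(\lambda_s)$ such that
  $d(\lambda_s,\lambda_{s+1})\to0$.
\end{definition}

A closed set $\KK$ is \emph{$\Pi_2$-computable} if the relation ``the
closed ball of rational radius $\rho$, centered at the measure carried by
the periodic word $v$, meets $\KK$'' is $\Pi_2$ in $(v,\rho)$. The next
result is stated in \cite{HS,DH} in terms of polygonal paths, which one
only has to subdivide.

\begin{proposition}[\cite{HS}]
  \label{prop:trace}
  The traceable sets are the non-empty, connected, $\Pi_2$-computable
  compact sets.
\end{proposition}

Composing a CA with a power of $\sigma$ does not change its action on
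shift-invariant measures. Moreover, if $F$ extends $\sigma^cG$ then
$\sigma^{-c}F$ extends $G$. Whenever convenient, we may thus assume that
a CA is \emph{leftward}, that is, has neighborhood $\{1,\dots,r\}$ for
some $r$. The \emph{column} at position $z$ of a space-time diagram is
then the sequence in time of the contents of the cells $[z,z+r)$. It is a
sequence over $A^r$. The following fact is an immediate induction on $k$.

\begin{lemma}
  \label{lem:column}
  For a leftward CA and $k\geq1$, the state of the cell $z-k$ at time $t$
  is determined by the column at position $z$ during the times
  $[t-k,t)$.
\end{lemma}

In our constructions, an \emph{outlet} is a cell showing a letter of
$A^r$. The cells on its left read this letter in place of the $r$ cells
which start at the outlet. Lemma~\ref{lem:column} applies to these cells,
with the sequence shown by the outlet as column.

Logarithms are in base $2$. We write $H$ for Shannon entropy and $I$ for
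mutual information. If $X$ takes values in a set of $2^n$ elements, its
\emph{deficiency} is $\df(X)=n-H(X)$. Similarly,
$\df(X\mid S)=n-H(X\mid S)$.

\section{Periodic Approximation of Invariant Measures}
\label{sec:closing}

The periodic orbits of a CA may say nothing about its other invariant
measures.

\begin{example}
  Kari \cite{Kari} builds, from a deterministic aperiodic tile set, a CA
  with a spreading state that marks tiling errors. Every spatially
  periodic configuration ends in the spreading state. The configurations
  which never produce this state form a non-empty compact set, invariant
  under the CA and the shift. This set carries an invariant measure,
  which cannot be approximated by periodic measures.\qed
\end{example}

We will show that this phenomenon always disappears in a suitable
extension. We need two lemmas. The first one says that two almost uniform
random vectors can be coupled so that their difference has a short
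description, in a language which does not depend on their laws.

\begin{lemma}
  \label{lem:coupling}
  For every $b\ge3$ there are sets $Z_0,\dots,Z_b\subseteq\FF_2^b$, with
  $|Z_k|\le2^kb^6$ and $Z_b=\FF_2^b$, which have the following property.
  Put $\rho(z)=\min\{k+k':z\in Z_k+Z_{k'}\}$. Any two random variables
  $X,Y$ with values in $(\FF_2^b)^n$ can be coupled so that
  \[\EE\sum_{i=1}^n\rho(X_i+Y_i)\le\df(X)+\df(Y)+6n.\]
\end{lemma}

\begin{proof}
  For $k<b$, draw $2^kb^6$ elements of $\FF_2^b$ uniformly and
  independently. By Hoeffding's inequality, the mean of a given
  non-trivial character over them exceeds $\beta_k=2^{-k/2}b^{-2}$ in
  absolute value with probability at most $2e^{-b^2/2}$. As
  $2^{b+1}e^{-b^2/2}<1$, there is a choice for which this happens for no
  such character. Let $\zeta_k$ be the empirical law of this choice and
  $Z_k$ its support. Let $\zeta_b$ be the uniform law.

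  Consider first a single vector $X$ of law $q$. Let $\kappa(x)$ be the
  least $k\ge0$ such that $q(x)\le2^{k-b}$. The variable
  $\log(2^bq(X))$ has mean $\df(X)$. Its negative part has mean at most
  $1$, because $t\log(1/t)\le1$ on $[0,1]$. Hence
  $\EE\,\kappa(X)\le\df(X)+2$.

  Let $q_k$ be the restriction of $q$ to $\{\kappa=k\}$, so that
  $\|q_k\|_2^2\le2^{k-b}$. By the Cauchy--Schwarz inequality and
  Parseval's identity,
  \[\bigl\|q_k*\zeta_k-\|q_k\|_1\,\zeta_b\bigr\|_1
  \le2^{b/2}\beta_k\|q_k\|_2\le b^{-2}.\]
  Add to $X$ a vector of law $\zeta_{\kappa(X)}$. Summing over $k$, we
  see that the result is within total variation distance $1/b$ of the
  uniform law. We can therefore modify it with probability at most $1/b$
  and obtain a uniform vector $V$. In all cases $X+V\in Z_b$. So the
  least $k$ such that $X+V\in Z_k$ has mean at most $\df(X)+3$.

  For general $n$, apply this successively to the law of $X_i$ given
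  $X_1,\dots,X_{i-1}$. Each $V_i$ is uniform given the previous steps, so
  $V=(V_1,\dots,V_n)$ is uniform. By the chain rule, the indices $k$ have
  total mean at most $\df(X)+3n$. Do the same for $Y$, and glue the two
  couplings along $V$.\qed
\end{proof}

Let now $G$ be a leftward CA on $A$ with neighborhood $\{1,\dots,r\}$,
and put $C=A^r$. A \emph{strip} of width $P\geq r$ consists of the cells
$[0,P)$, evolving under $G$, with an outlet at position $P$. The sequence
in $C^\ZZ$ shown by this outlet is the \emph{inflow}. By
Lemma~\ref{lem:column} it determines the content of the strip at all
times. The column at position $0$ is the \emph{outflow}. Given a length
$\ell$, we write $w_n$ and $u_n$ for the \emph{blocks} of the inflow and
of the outflow during the times $[n\ell,(n+1)\ell)$. A \emph{message} is
a non-empty binary word, and a \emph{decoder} is a map $f$ which assigns
a block $f(u,a)\in C^\ell$ to each block $u\in C^\ell$ and each message
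$a$.

The second lemma says that a strip can imitate $\nu$ forever when it is
fed with its own past outflow, corrected by short messages. It matters
that the decoder is chosen before the width.

\begin{lemma}
  \label{lem:recycle}
  There is an integer $K$, depending only on $|A|$ and $r$, with the
  following property. Let $p\ge1$ and $N\ge3$, and let $\nu\in\MM(A)$ be
  invariant and ergodic for the joint action of $\sigma$ and $G^p$. There
  are a multiple $\ell\geq8$ of $2p$ and a decoder $f$ such that, for
  every sufficiently large multiple $P$ of $\ell$, one can find an
  integer $j$ with $j\ell\ge2P$ and $Nj\le P/8$, a periodic inflow
  $(w_n)$, and a periodic sequence of messages $(a_n)$, such that:
  \begin{enumerate}
  \item $w_n=f(u_{n-j},a_n)$ for all $n\in\ZZ$;
  \item each message has at most $K\ell$ bits, and any $Nj$ consecutive
    messages have at most $KP$ bits in total;
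  \item the frequency of each word $v$ of length at most $N$, in the rows
    of the strip at times divisible by $p$, is within $3/N$ of $\nu[v]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  All constants in the notation $O(\cdot)$ depend only on $|A|$ and $r$.
  The natural extension of $\nu$ is a random space-time diagram of $G$,
  indexed by $\ZZ^2$, whose row at time $0$ has law $\nu$. It is
  invariant and ergodic under the translations by one cell and by $p$
  time steps. Its cells $[0,P)$ form a strip, whose inflow is the column
  at $P$. We call \emph{true law} the law of any variable read in this
  diagram.

  \medskip\noindent\emph{The decoder.}
  Let $h$ be the entropy of a column per time step. Consider minus the
  logarithm of the probability of the first $\ell$ letters of the column
  at $z$, divided by $\ell$. By the Shannon--McMillan--Breiman theorem it
  converges almost surely, along multiples of $p$. The limit $h_z$ has
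  mean $h$ and is invariant under the translation by $p$ time steps. The
  column at $z-1$ during $[1,\ell)$ is a function of the column at $z$
  during $[0,\ell)$, so $h_{z-1}\le h_z$. These two variables have the
  same law, so they are equal. By ergodicity, $h_z=h$ almost surely.

  Fix an integer $J$ with $\ln(J/2)\ge N$, and put $\varepsilon=1/(NJ)$.
  Choose a multiple $\ell$ of $2p$ so large that $\ell\ge8NJ$, that
  $\log\ell\le\varepsilon\ell$, and that the following two conditions
  hold.
  \begin{itemize}
  \item Put $b=\lceil(h+\varepsilon)\ell\rceil$. There is a set of at
    most $2^b$ blocks, called \emph{typical}, which has true probability
    at least $1-\varepsilon$.
  \item For every $P\ge\ell$, consider the rows of the rectangle
    $[0,P)\times[0,\ell)$ at times divisible by $p$. Under the true law,
    the sum over $|v|\le N$ of the distances between $\nu[v]$ and the
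    frequency of $v$ in these rows has mean at most $1/(4N)$.
  \end{itemize}
  The second condition is given by the mean ergodic theorem.

  Fix a map $c:C^\ell\to\FF_2^b$ which is injective on typical blocks. A
  block $u$ with the true law satisfies
  \begin{equation}
    \label{eq:loss}
    H(u\mid c(u))\le1+\varepsilon\ell\log|C|=O(\varepsilon\ell).
  \end{equation}
  The decoder accepts two kinds of messages, distinguished by their first
  bit. A message of the first kind spells out a block $w$, and then
  $f(u,a)=w$. A message of the second kind gives two indices $k,k'$ and
  elements $z\in Z_k$, $z'\in Z_{k'}$, with the sets of
  Lemma~\ref{lem:coupling}. Then $f(u,a)$ is the typical block $w$ such
  that $c(w)=c(u)+z+z'$, if there is one. Other values of $f$ are
  arbitrary. Let $\cost(u,w)$ be the least length of a message $a$ with
  $f(u,a)=w$. We always have $\cost(u,w)=O(\ell)$, and
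  \begin{equation}
    \label{eq:cost}
    \cost(u,w)\le\rho\bigl(c(u)+c(w)\bigr)+O(\varepsilon\ell)
    \quad\text{if $w$ is typical.}
  \end{equation}

  \medskip\noindent\emph{The delay.}
  Let $P=m\ell$, and let $y_n$ be the row of the strip at time $n\ell$.
  By Lemma~\ref{lem:column}, $y_n$ is a function of
  $w_{n-m},\dots,w_{n-1}$. The pair $(y_n,w_n)$ determines the strip
  during block $n$, and in particular $u_n$ and $y_{n+1}$.

  The row may retain much information about the recent outflow, which is
  why we wait before reusing it. Under the true law, put
  \[\eta_i=I(u_{-i}\,;\,y_0\mid u_{-1},\dots,u_{-i+1}),\qquad i\ge1.\]
  The chain rule gives $\sum_i\eta_i\le H(y_0)\le P\log|A|$. Since
  $\sum_{i=2m}^{Jm}1/i\ge N$, there is an integer $j$ such that
  \begin{equation}
    \label{eq:delay}
    2m\le j\le Jm\qquad\text{and}\qquad Nj\,\eta_j\le P\log|A|.
  \end{equation}
  Note that $j\ell\ge2P$, that $Nj\le NJP/\ell\le P/8$, and that
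  $Nj\varepsilon\ell\le P$.

  Put $S_n=(y_n,u_{n-1},\dots,u_{n-j+1})$. This is a function of the
  inflow before block $n$, so $H(w_n\mid S_n)\ge h\ell$. The entropy of
  $u_{n-j}$ given the following blocks of the outflow is also at least
  $h\ell$, so $H(u_{n-j}\mid S_n)\ge h\ell-\eta_j$. With (\ref{eq:loss})
  we obtain
  \[\df\bigl(c(w_n)\mid S_n\bigr)=O(\varepsilon\ell),\qquad
  \df\bigl(c(u_{n-j})\mid S_n\bigr)\le\eta_j+O(\varepsilon\ell).\]
  For each value of $S_n$, apply Lemma~\ref{lem:coupling} to the
  conditional laws of these two vectors, and lift the coupling to the
  blocks themselves. This gives a random \emph{transition rule}, which
  draws $w_n$ from $(S_n,u_{n-j})$. If $(S_n,u_{n-j})$ has the true law,
  then so does $(S_n,w_n)$. Moreover $w_n$ is typical with probability at
  least $1-\varepsilon$, so (\ref{eq:cost}) gives
  \begin{equation}
    \label{eq:step}
    \EE\cost(u_{n-j},w_n)\le\eta_j+O(\varepsilon\ell).
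  \end{equation}
  The pair $(S_n,w_n)$ determines $(S_{n+1},u_{n+1-j})$, which therefore
  has the true law as well. So the rule can be iterated.

  \medskip\noindent\emph{Epochs.}
  Put $M=Nj$. An \emph{epoch} is a sequence of blocks $w_1,\dots,w_M$. It
  determines $y_n$ for $m<n\le M+1$ and $u_n$ for $m<n\le M$. Draw a
  random epoch as follows: the first $m+j$ blocks have the true law, and
  each further block is drawn by the transition rule. Then $(y_n,w_n)$
  has the true law for $m+j<n\le M$, and so does
  $(u_{M-j+1},\dots,u_M)$. By (\ref{eq:delay}) and (\ref{eq:step}), there
  is a constant $K_1=O(1)$ such that
  \[\EE\sum_{m+j<n\le M}\cost(u_{n-j},w_n)\le K_1P.\]
  Call an epoch \emph{good} if this sum is at most $4K_1P$ and if, during
  the blocks $m+j<n\le M$, each frequency considered in item~3 is within
  $1/N$ of $\nu[v]$. By Markov's inequality and the choice of $\ell$, the
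  random epoch is good with probability at least $1/2$.

  \medskip\noindent\emph{Closing a cycle.}
  For epochs $e$ and $e'$, define
  \[\cost(e,e')=\sum_{n=1}^j\cost\bigl(u_{M-j+n}(e),w_n(e')\bigr).\]
  We claim that there is a constant $K_2=O(1)$ such that any two sets
  $\mathcal E,\mathcal E'$ of epochs, each of probability at least $1/4$,
  contain epochs $e\in\mathcal E$ and $e'\in\mathcal E'$ with
  $\cost(e,e')\le K_2P$.

  Indeed, $j$ consecutive blocks with the true law have entropy at least
  $jh\ell$. By (\ref{eq:loss}), the vectors
  $X=(c(u_{M-j+n}))_{1\le n\le j}$ and $Y=(c(w_n))_{1\le n\le j}$ thus
  have deficiency $O(j\varepsilon\ell)$. Conditioning on an event of
  probability at least $1/4$ turns a deficiency $\delta$ into a
  deficiency at most $4(\delta+1)$, since the indicator of the event has
  entropy at most $1$. After conditioning on $\mathcal E'$, the mean
  number of atypical blocks among $w_1,\dots,w_j$ is at most
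  $4\varepsilon j$. Apply Lemma~\ref{lem:coupling} to $X$ given
  $\mathcal E$ and $Y$ given $\mathcal E'$, and lift the coupling to
  epochs. By (\ref{eq:cost}), the mean of $\cost(e,e')$ is
  $O(j\varepsilon\ell)=O(P)$. This proves the claim.

  Consider the directed graph on good epochs which has an edge $e\to e'$
  whenever $\cost(e,e')\le K_2P$. Suppose that it has no cycle, loops
  included. Its vertices can then be ordered so that all edges go
  strictly upwards. Choose a median vertex $e_0$, so that both
  $\{e\ge e_0\}$ and $\{e\le e_0\}$ have probability at least $1/4$. The
  claim gives an edge from the first set to the second, a contradiction.

  Concatenate the epochs along a cycle and repeat periodically. This is
  the required inflow. Take for $a_n$ a shortest message satisfying
  item~1. In each epoch, the first $j$ messages have at most $K_2P$ bits
  in total. The next $m$ have $O(m\ell)=O(P)$ bits, and the others have
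  at most $4K_1P$ bits. Any $Nj$ consecutive messages meet at most two
  epochs, which gives item~2. Item~3 holds because the epochs are good
  and their first $m+j$ blocks form a fraction at most $2/N$ of
  them.\qed
\end{proof}

\begin{theorem}
  \label{thm:closing}
  Every CA $G$ on $A$ has an extension $\Gh$ with the following property.
  For every $p\ge1$, every $\nu\in\MM(A)$ such that $G^p\nu=\nu$ is a
  limit of $p$-periodic measures of $\Gh$.
\end{theorem}

\begin{proof}
  We may assume that $G$ is leftward. Let $K$ be given by
  Lemma~\ref{lem:recycle}. The periodic orbits will consist of strips
  separated by \emph{relays}. A relay reads the outflow of the strip on
  its right, applies the decoder, and feeds the strip on its left. Each
  strip repeats the evolution of its left neighbor after a delay. Hence
  all relays use the same messages, which travel from left to right.

  A cell of $\Gh$ is either a \emph{strip cell}, holding a letter of $A$,
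  or a \emph{relay cell}. It also has a \emph{lane} component, which is
  empty or holds a \emph{token}. A token is a word of at most $8K$ bits,
  together with a mark telling whether it ends a message. The letters of
  $A$ are identified with the strip cells whose lane is empty. The rules
  are the following; they are completed arbitrarily in situations that
  are not described.
  \begin{itemize}
  \item Strip cells apply $G$. The leftmost cell of a relay is an outlet.
  \item A signal bouncing between two marked cells of the relay makes its
    rightmost cell \emph{ring} periodically. Any even period can be
    obtained by placing the marks.
  \item A token moves one cell to the right whenever the lane of that
    cell is empty. There is one exception. The rightmost cell of a relay
    is a \emph{gate}, which a token can enter only when it is open. The
    gate opens at each ring, in time for a token to enter at that step.
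    It closes behind any token which ends a message.
  \item The relay contains a \emph{belt}, whose slots move one cell to
    the left at each step. At each step a slot is created at the gate. It
    records the outflow letter that the strip on the right had at the
    previous step, and the token now entering the gate, if there is one.
    It also has an output field with values in $C$, initially set to a
    fixed letter. The outlet shows the output field of its current slot.
  \item A slot created at a ring carries a \emph{head}, which has one bit
    of memory called its flag. Each relay cell holds a fixed
    \emph{instruction}, which a head executes when it enters the cell.
    The instructions are: do nothing; raise the flag; lower the flag
    unless the current slot has a given recorded content; write a given
    output letter if the flag is raised; move to the next slot; move to
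    the previous slot. Slots and heads disappear after the outlet.
  \end{itemize}
  This defines an extension $\Gh$ of $G$ which does not depend on $p$ or
  $\nu$.

  Convex combinations of ergodic measures are dense among the measures
  invariant under $\sigma$ and $G^p$. We may therefore assume that $\nu$
  is ergodic. Fix $N\ge3$, and take $\ell$ and $f$ from
  Lemma~\ref{lem:recycle}.

  \medskip\noindent\emph{The relay.}
  Let the rings have period $\ell$. The slots then form \emph{frames} of
  length $\ell$, each with its own head. A message of at most $K\ell$
  bits is cut into at most $\ell/2$ tokens. If they enter the gate every
  second step from a ring on, the corresponding frame records the whole
  message $a$, together with a block $u$.

  Consider the following program. For each of the finitely many pairs
  $(u,a)$ in turn, the head raises its flag and scans its frame, lowering
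  the flag if the recorded content differs from $(u,a)$. It then scans
  the frame again, writing $f(u,a)$ if the flag is still raised. The
  moves of the head do not depend on the data, so its trajectory through
  the relay is known in advance. We lay the instructions along this
  trajectory and leave at least $\ell$ cells without instructions at each
  end. The heads stay in their own frames and all execute this program.
  We obtain a relay of some width $\Delta$, which we can take divisible
  by $p$. If it reads $u$ and receives $a$, it shows $f(u,a)$ at its
  outlet $\Delta$ steps later. The width $\Delta$ depends only on $\ell$,
  $f$ and $p$.

  \medskip\noindent\emph{The orbit.}
  Choose now $P\ge N\Delta$, and take $j$, $(w_n)$ and $(a_n)$ from
  Lemma~\ref{lem:recycle}. Put
  \[\Lambda=P+\Delta,\qquad D=j\ell-\Delta.\]
  Then $\Lambda\le D$, and $D$ is divisible by $p$. Alternate strips of
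  width $P$ with relays. Let the strip number $i\in\ZZ$ have the inflow
  $(w_n)$ delayed by $iD$ steps.

  Strip $1$ produces the block $u_{n-j}$ from time
  $(n-j)\ell+D=n\ell-\Delta$ on. Set the clock of the relay between
  strips $0$ and $1$ so that this block fills a frame, and let the tokens
  of $a_n$ enter its gate every second step from the beginning of this
  frame. The relay then shows $f(u_{n-j},a_n)=w_n$ from time $n\ell$ on,
  as strip $0$ requires. The other relays do the same with the
  corresponding delays.

  It remains to check that the lane delivers the tokens on this schedule.
  Number the tokens by $k\in\ZZ$, and let $\tau_k$ be the time at which
  token $k$ should enter the gate of the above relay. We have
  $\tau_k-\tau_{k-1}\ge2$. Any $Nj$ consecutive messages use at most
  $P/8+Nj\le P/4$ tokens. So $\Lambda$ consecutive tokens cannot belong
  to $Nj$ consecutive messages, and
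  \begin{equation}
    \label{eq:capacity}
    \tau_k-\tau_{k-\Lambda+1}\ge(Nj-1)\ell\ge2j\ell\ge D+\Lambda.
  \end{equation}
  For $0\le x\le\Lambda$, let token $k$ enter the cell at distance $x$ to
  the right of this gate at time
  \[T(k,x)=\max\bigl(\tau_k+x,\ \tau_{k-\Lambda+x}+D+\Lambda-x\bigr).\]
  This is Newell's formula for a traffic queue \cite{New}. By
  (\ref{eq:capacity}) and $D\ge\Lambda$, we have $T(k,0)=\tau_k$,
  $T(k,1)=\tau_k+1$ and $T(k,\Lambda)=\tau_k+D$. We can thus extend $T$
  to all cells by $T(k,x+\Lambda)=T(k,x)+D$. For $0<x<\Lambda$, the
  inequalities $\tau_k-\tau_{k-1}\ge2$ give
  \[T(k,x)=1+\max\bigl(T(k,x-1),\,T(k-1,x+1)\bigr),\]
  which is the rule of the lane. At the gate $x=\Lambda$, the right-hand
  side equals $\max(\tau_k+\Lambda,\tau_{k-1}+D+2)$. This is at most
  $\tau_k+D$, with equality if token $k$ does not begin a message. If it
  does begin one, the gate opens exactly at time $\tau_k+D$. So the rule
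  of the gate is respected too.

  We have built a space-time diagram of $\Gh$. It is periodic in time and
  invariant under the translation by $\Lambda$ cells and $D$ steps, so it
  is also periodic in space. Averaging over all shifts of its rows at
  times divisible by $p$ gives a $p$-periodic measure.

  The relays occupy a fraction at most $1/N$ of the cells. On average, at
  most $P/(4Nj\ell)$ tokens cross a gate per time step, and each needs
  $D\le j\ell$ steps to reach the next gate. So tokens occupy on average
  a fraction at most $1/(4N)$ of the cells, and at most $p/(4N)$ at times
  divisible by $p$. By item~3 of Lemma~\ref{lem:recycle}, these periodic
  measures converge to $\nu$ as $N\to\infty$.\qed
\end{proof}

\section{Realization Results}
\label{sec:real}

We now make these periodic orbits emerge from a random configuration. By
Lemma~\ref{lem:column}, one outlet playing a periodic column imposes the
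corresponding orbit on the cells to its left. It is enough to create such
outlets sparsely and to replace them rarely.

\begin{theorem}
  \label{thm:main}
  Let $G$ be a CA on $A$, let $p\ge1$, and let $\KK\subseteq\MM(A)$ be a
  traceable set such that $G^p\nu=\nu$ for all $\nu\in\KK$. There is an
  extension $F$ of $G$ such that $\VV(F^p)=\KK$. When $p=1$, it also
  satisfies $\VV'(F)=\KK$.
\end{theorem}

\begin{proof}
  Let $\Gh$ be given by Theorem~\ref{thm:closing}. Up to a shift, we may
  assume that it is leftward. Let $(\lambda_s)$ be a sequence witnessing
  that $\KK$ is traceable. Enumerate the $p$-periodic measures of $\Gh$.
  Among the first $s$ of them, choose effectively a measure $\pi_s$ whose
  distance to $\lambda_s$ is within $1/s$ of the minimum. We have
  $d(\lambda_s,\KK)\to0$. By Theorem~\ref{thm:closing} and compactness,
  finitely many periodic measures approximate all of $\KK$ to any given
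  precision. Hence $d(\pi_s,\lambda_s)\to0$. So $(\pi_s)$ has limit set
  $\KK$, and $d(\pi_s,\pi_{s+1})\to0$.

  Fix a Turing machine printing $\pi_1,\pi_2,\dots$ as explicit lists of
  periodic words and weights. Let $s(g)$ be the number of measures it has
  printed after $\lfloor\log g\rfloor$ steps. Then $s(g)\to\infty$ and
  $s(g+1)-s(g)\in\{0,1\}$.

  \medskip\noindent\emph{The automaton.}
  The states of $F$ are \emph{seeds} and \emph{ordinary states}. Seeds
  are never produced by the rule. An ordinary state has a \emph{main
    layer}, holding a state of $\Gh$, and a \emph{control layer}, which
  is either empty or occupied. The states of $\Gh$ are identified with
  the states whose control layer is empty. Each seed carries two bits.
  Duplicating states if necessary, we arrange that seeds form $3/4$ of
  the alphabet and that the four values of the two bits are equally
  represented.

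  A maximal run of occupied cells is called a \emph{segment}. The rules
  are as follows.
  \begin{itemize}
  \item At the first step, each seed becomes an occupied cell in a
    prescribed initial state, which retains its two bits. Each ordinary
    cell adjacent to a seed has its control layer emptied. An empty
    control layer stays empty. Thus segments never grow or merge, and
    each segment comes either entirely from seeds or entirely from
    ordinary states. We call it \emph{genuine} in the first case and
    \emph{spurious} in the second.
  \item Every segment runs a binary counter. Its cells are ranked
    $0,1,\dots$ from the right, and the cell of rank $i$ holds a digit
    $x_i$ and a carry $c_i$. At each step, $x_i$ becomes $x_i+c_i\bmod2$,
    the carry $c_{i+1}$ becomes $x_ic_i$, and $c_0$ becomes $1$. If the
    leftmost cell has $x_i=c_i=1$, it becomes empty. This is the only way
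    a segment loses cells after the first step.
  \item In a genuine segment of length $g$, the six leftmost digits start
    at $0$, and the other digits are the first bits of the seeds. All
    carries start at $0$, except $c_0=1$. Each cell also keeps the time
    modulo $p$.
  \item A Turing machine confined to the genuine segment computes
    $\pi_{s(g)}$. It uses the second bits of the seeds to draw a
    configuration $\xi$ according to this measure, and writes down the
    column at position $0$ of the orbit of $\xi$ under $\Gh$.
  \item The leftmost cell of a genuine segment is \emph{switched on} at
    the first multiple $t_0$ of $p$ which comes at least five steps after
    a carry first reaches rank $g-5$. It is \emph{switched off} for good
    when a carry first reaches rank $g-1$. In between, it is an outlet
    for the main layer, and at time $t_0+t$ it shows the letter of time
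    $t$ of the stored column.
  \item The main layer applies $\Gh$, reading from the nearest outlet on
    the right if there is one in the neighborhood. Seeds are read as a
    fixed state of $\Gh$.
  \end{itemize}
  Clearly $F$ extends $\Gh$. Let us check that the rules can be carried
  out for large $g$; the behavior of short segments will not matter.
  Since $\Gh^p$ permutes the support of $\pi_{s(g)}$, the stored column
  is periodic, with period $O(\log g)$. So the preparation fits in the
  segment and takes time polynomial in $g$. Drawing $\xi$ with $g$ fair
  bits causes an error $o(1)$ in total variation. To play the column in
  real time, store a multiple of its period with two letters per cell,
  and let a signal bounce along this word. On each trip to the right, the
  signal makes the visited cells send their two letters to the left at
  speed one. The pairs then arrive every second step.

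  \medskip\noindent\emph{The counters.}
  In a segment of length $g$, the quantity $\sum_i(x_i+c_i)2^i$ is less
  than $2^{g+1}$. It increases by one at each step until the leftmost
  cell is lost. Therefore any segment of initial length $g$, genuine or
  not, has disappeared at time $2^{g+2}$.

  In a genuine segment, the initial digits form a number $V$ which is
  uniform in $[0,2^{g-6})$. For $i\ge g-5$, a carry first reaches rank
  $i$ at time $2^i-V+i$. Hence the outlet is switched on at time
  $2^{g-5}-V+O(g)$ and off at time $2^{g-1}-V+O(g)$. The preparation is
  over long before the first of these times, and the segment is intact
  until the second. Each of the two times takes any given value with
  probability $O(2^{-g})$.

  \medskip\noindent\emph{Convergence.}
  Fix a window $[0,n)$. Let $t$ be a multiple of $p$ with
  $2^k\le t<2^{k+1}$, and put $L=\lfloor2^{k/2}\rfloor$. For large $k$, a
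  genuine segment whose outlet is on at some time of $[t-L,t]$ has length
  between $k-1$ and $k+6$. The outlet of a genuine segment of length
  $k+3$ is on during this whole interval. The following four events have
  probability tending to $1$ as $k\to\infty$, uniformly in $t$.
  \begin{enumerate}
  \item No segment meets $[0,n)$ at time $2^{k-1}$. Indeed, such a
    segment requires a run of $k-3$ seeds, or of $k-3$ ordinary states,
    meeting the window in the initial configuration.
  \item No spurious segment meets $[0,L]$ at time $2^{k-1}$. The opposite
    event has probability $O(L\,4^{-k})$.
  \item Some genuine segment of length $k+3$ starts in $[0,L]$. Indeed,
    there are about $L/(k+5)$ independent trials, each with success
    probability $(3/4)^{k+3}/16$, and $\sqrt2\cdot3/4>1$.
  \item No genuine segment starting in $[0,L]$ is switched on or off
    during $[t-L,t]$. The opposite event has probability
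    $O\bigl(L\,(3/4)^k\cdot L\,2^{-k}\bigr)=O\bigl((3/4)^k\bigr)$.
  \end{enumerate}
  Suppose that all four hold. The first outlet to the right of $0$ is
  then the same throughout $[t-L,t]$. It lies at a position $z\in[n,L]$
  and belongs to a genuine segment, of length $g\in[k-1,k+6]$. At time
  $t$ the control layer of the window is empty. By
  Lemma~\ref{lem:column}, its main layer is the word of
  $\Gh^{\,t-t_0}(\xi)$ at positions $[-z,n-z)$.

  The four events and the variables $z$, $g$ and $t_0$ are independent of
  the second bits of the seeds. The measure $\pi_{s(g)}$ is invariant
  under $\sigma$ and $\Gh^p$, and $p$ divides $t-t_0$. So, given these
  events and variables, the window is distributed according to
  $\pi_{s(g)}$, up to an error $o(1)$. Since $|s(g)-s(k)|\le6$, we
  conclude that
  \[d\bigl(F^t\mu,\ \pi_{s(\lfloor\log t\rfloor)}\bigr)\longrightarrow0
  \qquad\text{along the multiples $t$ of $p$.}\]
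  This proves that $\VV(F^p)=\KK$.

  Finally let $p=1$. For each fixed $\delta>0$, the measures $F^{t'}\mu$
  with $\delta t\le t'\le t$ are all within $o(1)$ of
  $\pi_{s(\lfloor\log t\rfloor)}$. The Ces\`aro mean at time $t$ is
  therefore also within $o(1)$ of this measure, and $\VV'(F)=\KK$.\qed
\end{proof}

We now derive the announced characterizations. In the proofs of
necessity, a computable sequence on a larger alphabet $Q$ may have all
its limit points in $\MM(A)$. We then turn it into a sequence of
$\MM(A)$, with the same limit points, by replacing the letters of
$Q\setminus A$ with a fixed letter of $A$.

\begin{corollary}
  \label{cor:limit}
  Let $G$ be a CA on $A$, let $\nu\in\MM(A)$, and let
  $\KK\subseteq\MM(A)$.
  \begin{enumerate}
  \item Some extension $F$ of $G$ satisfies $F^t\mu\to\nu$ if and only if
    $\nu$ is limit-computable and $G\nu=\nu$.
  \item Some extension $F$ of $G$ satisfies $\VV'(F)=\KK$ if and only if
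    $\KK$ is a non-empty, connected, $\Pi_2$-computable compact set of
    $G$-invariant measures.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The sequence $(F^t\mu)$ and its Ces\`aro means are computable.
  Consecutive means are at distance tending to $0$, and their limit
  points are $F$-invariant. This gives the necessity of the conditions,
  by Proposition~\ref{prop:trace}. Sufficiency is Theorem~\ref{thm:main}
  with $p=1$.\qed
\end{proof}

\begin{remark}
  In the first case, each finite window of the space-time diagram of $F$
  converges in law, as it moves forward in time, to the same window of
  the diagram of $G$ started from $\nu$. Conversely, if the windows of a
  CA $F$ converge in law, the limit is the diagram of $F$ started from a
  limit-computable invariant measure. The corollary therefore describes
  all the possible limit laws of space-time diagrams.\qed
\end{remark}

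\begin{corollary}
  \label{cor:finite}
  For $\KK\subseteq\MM(A)$ and $p\ge1$, the following are equivalent.
  \begin{enumerate}
  \item There is a CA $F$, on an alphabet containing $A$, such that
    $\VV(F)=\KK$ and $F^p$ fixes every element of $\KK$.
  \item There are a CA $G$ on $A$ and a non-empty, connected,
    $\Pi_2$-computable compact set $\KK_0$ of $G^p$-invariant measures
    such that $\KK=\bigcup_{0\le i<p}G^i\KK_0$.
  \end{enumerate}
  In particular, a non-empty finite subset of $\MM(A)$ is the set of
  limit measures of some CA if and only if its elements are
  limit-computable and some CA on $A$ permutes them cyclically.
\end{corollary}

\begin{proof}
  By continuity, $\VV(F)=\bigcup_{0\le i<p}F^i\,\VV(F^p)$ for every CA
  $F$. So the second statement implies the first, by
  Theorem~\ref{thm:main}.

  Assume the first statement, and put $\KK_0=\VV(F^p)$. As $F^p$ fixes
  all the limit points of $(F^{pt}\mu)_t$, consecutive terms of this
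  sequence are at distance tending to $0$. Hence $\KK_0$ is traceable.
  Let $G$ be the CA on $A$ which applies $F$ and then replaces the
  letters outside $A$ with a fixed letter of $A$. Since
  $F\KK\subseteq\KK\subseteq\MM(A)$, the CA $F$ and $G$ act in the same
  way on $\KK$. This gives the second statement.

  Finally, $F$ always maps $\VV(F)$ onto itself. If this set is finite,
  some power $F^p$ fixes all its elements, and the connected set $\KK_0$
  is a single limit-computable measure. Conversely, a finite cycle of
  limit-computable measures satisfies the second statement.\qed
\end{proof}

The last corollary has no computability assumption. It says that all the
stationary regimes of a CA, however unstable, are limit measures of a
single extension.

\begin{corollary}
  Every CA $G$ on $A$ has an extension $F$ such that
  \[\VV(F)=\VV'(F)=\{\nu\in\MM(A):G\nu=\nu\}.\]
  The persistent words of $F$ are then exactly the words which have
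  positive probability for some measure invariant under $\sigma$ and $G$.
\end{corollary}

\begin{proof}
  The set on the right is non-empty, compact and convex. It is defined by
  the computable equations $G\nu[v]=\nu[v]$. By compactness, one can
  semi-decide that a closed ball misses it, so it is $\Pi_2$-computable.
  Apply Proposition~\ref{prop:trace} and Theorem~\ref{thm:main}.\qed
\end{proof}

\section{Conclusion and Perspectives}

In dimension one, invariance and limit-computability are the only
constraints on the stationary regime that a CA reaches from the uniform
measure. The regime may have positive entropy, may be destroyed by a
single error, and may be far from every periodic orbit of its own rule.
Additional states of vanishing density are still enough to create it and
to sustain it.

The description of all sets of limit measures remains open when the
automaton acts on them in a non-periodic way. Such a set must be
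$\Pi_2$-computable and chain transitive under some CA, and we do not know
whether this is sufficient. In Theorem~\ref{thm:closing}, neighboring
strips run with a long delay. This is harmless only because the
statistics to be imitated are periodic in time.

A second question concerns the initial measure. Our elimination of
spurious segments relies on the large weight of the seeds. It would be
natural to combine Theorem~\ref{thm:closing} with the more robust
self-organization of \cite{HS}, in order to treat all mixing measures of
full support with one automaton.

Finally, we do not know whether Theorem~\ref{thm:closing} holds in higher
dimension. Relays would become hyperplanes, and the amount of correcting
information would have to be controlled at every place along them.

\end{document}
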